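\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\newcommand*{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}[2]{\mathrm{res}_{#2\leftarrow#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Small Sets in High Dimensional Expanders\\ Expand as Well as the Links}
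\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a sheaf on a local spectral expander whose links are $\beta$-coboundary expanders. A theorem of Kaufman and Mass states that locally minimal $k$-cochains of weight up to about $\beta^{k+1}/k!$ expand by a factor of about $\beta^{k+1}/k!$.

We raise the expansion factor to $(1-\eps)\beta$, which is \emph{optimal}, and we assume coboundary expansion only in the links of vertices. We also determine how large the expanding cochains can be. On two-sided expanders and on partite one-sided expanders, for fixed $\eps$ and $\beta$, we reach weight $(k!)^{-1/2-o(1)}$, and an example shows that the exponent $1/2$ cannot be improved. On general one-sided expanders we reach weight $(\eps\beta)^{k+1}2^{-O(k^2)}$. A second example shows that this loss is necessary, so the weight bound of Kaufman and Mass does not hold in the generality in which it was stated.

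Our proof partitions an arbitrary small set of faces into stars that barely interact.
\end{abstract}

\section{Introduction}
\subsection{Background}
\paragraph{High dimensional expansion.}
Two notions extend graph expansion to a simplicial complex $X$. \emph{Local spectral expansion} asks that the graph of every link have small non-trivial eigenvalues. It is \emph{one-sided} if they are bounded from above, and \emph{two-sided} if they are bounded in absolute value. \emph{Coboundary expansion} asks that a $k$-cochain $f$, which assigns values to the $k$-faces, have a coboundary $\delta f$ whose weight is proportional to the distance of $f$ from the coboundaries.

\paragraph{Small set expansion.}
A cochain is \emph{locally minimal} if no coboundary inside a proper link makes it lighter. The complex is a \emph{$(c_1,c_2)$-small set expander} in dimension $k$ if all locally minimal $k$-cochains satisfy
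\[
\norm{f}\le c_1\quad\Rightarrow\quad\norm{\delta f}\ge c_2\norm{f}.
\]
This property was the route to the first bounded degree cosystolic expanders~\cite{KKL14,EK16}. Its analogue in square complexes is behind Sum-of-Squares lower bounds~\cite{HL22} and the NLTS theorem~\cite{ABN23}, where the value of $c_2$ matters and not only its positivity.

\paragraph{Sheaves.}
A sheaf lets the space of coefficients vary from face to face. It includes constant coefficients such as $\F_2$ as a special case, and all the notions above carry over to it~\cite{FK22}.

\subsection{Our contribution}
We show that small cochains inherit the expansion of the vertex links with almost no loss.

\begin{theorem}[Main theorem, informal]\label{intro-main}
Let $X$ be a $d$-dimensional local spectral expander with a sheaf, and let $0<k<d$ and $0<\eps\le1$. If the links of the vertices are $\beta$-coboundary expanders, then $X$ is a $(c_1,c_2)$-small set expander in dimension $k$, with $c_2=(1-\eps)\beta$ and\footnote{We write $\simeq$ for equality up to an additive term that vanishes with the spectral parameter. Theorem~\ref{thm-main} and Lemma~\ref{lem-mixing} give the exact bounds.}
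\[
c_1\simeq
\begin{cases}
\left(\dfrac{\eps\beta}{O\big(\sqrt{k\log(2k/\eps\beta)}\big)}\right)^{k+1}&\text{if $X$ is two-sided or partite,}\\[14pt]
(\eps\beta)^{k+1}\,2^{-O(k^2)}&\text{if $X$ is only one-sided.}
\end{cases}
\]
\end{theorem}

The early local criteria~\cite{KKL14,EK16,KM21,FK22} have $c_1$ doubly exponentially small in $k$. The works~\cite{KM22,DD24} reach weight about $\beta^k/(k+1)!$ for constant coefficients, but give no value for $c_2$. The strongest earlier statement is that of Kaufman and Mass~\cite[Theorem~3.2]{KM25}. For one-sided expanders in which the links of all $\ell$-faces, $0\le\ell\le k$, are $\beta_\ell$-coboundary expanders, it asserts
\begin{equation}\label{eq-KM}
c_1\simeq\frac{\beta_0\dotsb\beta_k}{(k+2)!}\quad\text{and}\quad c_2=\frac{\beta_0\dotsb\beta_k}{k!(k+1)^4}.
\end{equation}
Theorem~\ref{intro-main} removes both the factorial and the product from $c_2$. Suppose in addition that $X$ is two-sided or partite, that $\eps$ is fixed, and that $\beta_\ell=\beta\ge\exp(-k^{o(1)})$. Then it also enlarges $c_1$ by a factor of $(k!)^{1/2-o(1)}$.

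Since the factorial disappears from $c_2$, one may hope that it disappears from $c_1$ as well. We show that it does not.

\begin{theorem}[Optimality, informal]\label{intro-opt}
The constants of Theorem~\ref{intro-main} are close to the best possible:
\begin{enumerate}[label=(\arabic*)]
\item No $c_1>0$ allows $c_2>\frac{k+2}{k+1}\beta$.
\item For every $\eta>0$, small enough constant $\beta$ and large $k$, there are two-sided expanders, and partite ones, with $\beta$-expanding links and a non-zero locally minimal cocycle of weight at most $\beta^{k+1}(k!)^{-1/2+\eta}$.
\item There are one-sided expanders with $\beta$-expanding links, for some $\beta=\beta(k)$, and a non-zero locally minimal cocycle of weight $\beta^{k+1}2^{-\Omega(k^2)}$.
\end{enumerate}
\end{theorem}

Item~(3) contradicts the value of $c_1$ in~\eqref{eq-KM}. The source of the discrepancy is \cite[Lemma~3.7]{KM25}, which fails for one-sided expanders already on seven vertices (see the end of Section~\ref{sec-opt}). We do not use that lemma.

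\paragraph{Our technique.}
The \emph{star} of a face is the set of faces containing it. The restriction of a locally minimal cochain to any subset of a star expands, since it lives in a single link. Thus it is enough to cut the support of $f$ into such subsets with little interaction between them.

\textbf{Key idea:} Every small set of faces admits such a partition, for purely spectral reasons. We give two constructions. The first removes one star at a time, and finds that star by the averaging argument of~\cite{KM22,DD24,KM25}. The second lets each face choose one of its vertices at random. Subfaces are weighted by the density of the set in their links, and the weights are perturbed by a Gaussian field on the vertices. This makes the choice stable in $\ell_2$, which saves a factor of $\sqrt{k}$ for each of the $k+1$ vertices.

Decomposing a small cochain into nearly independent local pieces is also the strategy of Cohen, Leigh, Reiner, Ta-Shma and Tzalik~\cite{CLRTT26}, who work with lossless cubical complexes and a hierarchy of heavy vertices. Our Gaussian selection rule is a variant of the functional Steiner point~\cite{Sel20}, and we analyze it by a level-one inequality as in~\cite{Tal96}.

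\subsection{Discussion}
\paragraph{The remaining gap.}
In the two-sided and partite cases, our upper and lower bounds on $c_1$ agree up to a factor of $k^{o(k)}$ when $\exp(-k^{o(1)})\le\eps\beta\le o(1)$. For much smaller $\beta$ we only know that the right exponent of $k!$ lies between $1/2$ and $1$. The gain in $c_1$ over~\eqref{eq-KM} is asymptotic in $k$, and we did not optimize the absolute constants. As in~\cite{KM25}, the spectral parameter has to be small compared to $c_1$.

\paragraph{Constant coefficients.}
Our positive results hold for every sheaf, but the examples use non-constant sheaves. They do not refute the constant coefficient statements of~\cite{KM22,DD24}, and they leave open whether a better $c_1$ is possible over $\F_2$.

\subsection{Organization}
Section~\ref{sec-prelim} fixes notation. In Section~\ref{sec-sse} we state the main theorem, derive it from three propositions, and then prove them. Section~\ref{sec-opt} contains the examples.

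\section{Preliminaries}\label{sec-prelim}
Throughout, $1\le k<d$, and we abbreviate $K=k+1$ and $n=k+2$.

\subsection{Simplicial complexes}
Let $X$ be a finite pure $d$-dimensional simplicial complex. We write $X(i)$ for its faces of size $i+1$, with $X(-1)=\{\emptyset\}$. The link of $\sigma$ is $X_\sigma=\{\tau\setminus\sigma\mid\sigma\subseteq\tau\in X\}$. We write $\sigma u$ for $\sigma\cup\{u\}$. We call $X$ \emph{partite} if its vertices can be colored by $d+1$ colors so that each $d$-face sees all of them.

\paragraph{Weights and probabilities.}
The set $X(d)$ carries a probability distribution of full support. A random $i$-face is a uniform subset of size $i+1$ of a random $d$-face. We denote its law by $P$, and the probability of a set $S\subseteq X(i)$ by $\norm{S}$. Links inherit their distributions by conditioning. Let $S_\sigma=\{\tau\setminus\sigma\mid\sigma\subseteq\tau\in S\}$, and let $\norm{S_\sigma}$ be its weight in $X_\sigma$. If $S\subseteq X(i)$ lies in the star of $\sigma$, then
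\begin{equation}\label{eq-star}
\norm{S}=\binom{i+1}{|\sigma|}P(\sigma)\norm{S_\sigma}.
\end{equation}
Unless stated otherwise, probabilities refer to the following random pair $(\tau,u)$: pick a $(k+1)$-face, let $u$ be a uniform vertex in it, and let $\tau\in X(k)$ be the rest.

\subsection{Spectral expansion}
The complex is a \emph{$\lambda$-one-sided local spectral expander}, for $\lambda\ge0$, if the random walk on the graph of $X_\sigma$ has second eigenvalue at most $\lambda$ for every face $\sigma$ of dimension at most $d-2$. It is \emph{$\lambda$-two-sided} if, in addition, all eigenvalues are at least $-\lambda$. We need the following case of the trickling down theorem.

\begin{lemma}[\cite{Opp18}]\label{lem-trickle}
Suppose that the links of all faces of dimension at most $d-2$ are connected, and that the links of the $(d-2)$-faces have second eigenvalue at most $0$. Then $X$ is a $0$-one-sided local spectral expander.
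\end{lemma}

\subsection{Sheaves}
A sheaf $\cF$ consists of vector spaces $\cF(\sigma)$, $\sigma\in X$, and linear maps $\res{\sigma}{\rho}:\cF(\sigma)\to\cF(\rho)$ for $\sigma\subset\rho$ that are compatible with composition. An $i$-cochain $f$ is an alternating function with $f(\sigma)\in\cF(\sigma)$ on the ordered $i$-faces. Its weight is $\norm{f}=\norm{\supp f}$. Its coboundary is $\delta f(\rho)=\sum_j(-1)^j\res{\rho_j}{\rho}f(\rho_j)$, where $\rho_j$ omits the $j$-th vertex of $\rho$. The image of $\delta$ in dimension $i$ is denoted by $B^i$, with $B^{-1}=0$, and $f$ is a cocycle if $\delta f=0$. The link $X_\sigma$ carries the sheaf $\tau\mapsto\cF(\sigma\cup\tau)$, and the localization of $f$ to it is $f_\sigma(\tau)=f(\sigma\tau)$.

\subsection{Coboundary expansion and locally minimal cochains}
An $i$-cochain $f$ is \emph{minimal} if $\norm{f}\le\norm{f-g}$ for all $g\in B^i$. It is \emph{locally minimal} if $f_\sigma$ is minimal for every non-empty face $\sigma$. A complex is a \emph{$\beta$-coboundary expander} in dimension $i$ if $\norm{\delta f}\ge\beta\norm{f}$ for all minimal $i$-cochains. For the link of an $\ell$-face we always mean dimension $k-\ell-1$.

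We write $f|_T$ for the cochain that agrees with $f$ on $T$ and is zero elsewhere. The first part of the next lemma goes back to~\cite{EK16}.

\begin{lemma}\label{lem-stars}
Let $f$ be a locally minimal $k$-cochain and $T\subseteq X(k)$. Then $f|_T$ is locally minimal. If $T$ lies in the star of an $\ell$-face, $\ell\ge0$, whose link is a $\beta$-coboundary expander, then
\[
\norm{\delta(f|_T)}\ge\frac{k+2}{k+1-\ell}\,\beta\norm{f|_T}.
\]
\end{lemma}
\begin{proof}
If $h'$ is a restriction of a minimal cochain $h$ and $g$ is a coboundary, then
\[
\norm{h}\le\norm{h-g}\le\norm{h'-g}+\norm{h}-\norm{h'}.
\]
So $h'$ is minimal, and the first claim follows by applying this in every link. Now let $T$ lie in the star of $\sigma$. Then so does the support of $\delta(f|_T)$, and its localization is $\pm\delta((f|_T)_\sigma)$. Apply coboundary expansion in $X_\sigma$, and then~\eqref{eq-star} with $i=k$ and $i=k+1$.
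\end{proof}

\section{Small set expansion}\label{sec-sse}
Spectral expansion enters only through the following property.

\begin{definition}[Mixing]
Let $M\ge1$ and $\gamma\ge0$. We say that $X$ is \emph{$(M,\gamma)$-mixing} in dimension $k$ if for all $T\subseteq S\subseteq X(k)$ and every face $\sigma$ with $0\le|\sigma|\le k$,
\begin{equation}\label{eq-mixing}
\E\big[\one_T(\tau)\norm{S_{\sigma u}}\;\big|\;\sigma\subseteq\tau\big]\le\big(M\norm{T_\sigma}+\gamma\big)\norm{S_\sigma}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem-mixing}
Let $X$ be a $d$-dimensional $\lambda$-one-sided local spectral expander. In dimension $k$:
\begin{enumerate}[label=(\arabic*)]
\item If $X$ is $\lambda$-two-sided, then it is $(1,(k+1)\lambda)$-mixing.
\item If $X$ is partite, then it is $(2,d(k+1)\lambda)$-mixing.
\item In all cases, $X$ is $(2^{k+1},2^{k+2}\sqrt\lambda)$-mixing.
\end{enumerate}
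\end{lemma}

\begin{theorem}[Main theorem]\label{thm-main}
Let $X$ be $(M,\gamma)$-mixing in dimension $k$, let $\cF$ be a sheaf on $X$, and let $\beta,\eps\in(0,1]$. Suppose that the link of every vertex is a $\beta$-coboundary expander. Then $X$ is a $(c_1,c_2)$-small set expander in dimension $k$, with
\[
c_2=(1-\eps)\,\frac{k+2}{k+1}\,\beta
\]
and with either of the following values of $c_1$:
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle c_1=\Bigg(\frac{\eps\beta}{210\,M\sqrt{(k+2)\ln\frac{k+2}{\eps\beta}}}\Bigg)^{k+1}-2^{k+1}\gamma$.
\item $\displaystyle c_1=\Big(\frac{\eps}{2M}\Big)^{k+1}\frac{\beta_0\dotsb\beta_k}{(k+1)!}-2\gamma$.
\end{enumerate}
In~(b), each $\beta_\ell\in(0,1]$ either equals $\frac{k+1-\ell}{k+1}\beta$, or is a number such that the links of all $\ell$-faces are $\beta_\ell$-coboundary expanders.
\end{theorem}

\begin{remark*}
With the first choice for every $\beta_\ell$, item~(b) reads $c_1=\big(\eps\beta/(2M(k+1))\big)^{k+1}-2\gamma$. Together with Lemma~\ref{lem-mixing}(3), this is the one-sided case of Theorem~\ref{intro-main}. The other case is item~(a) with Lemma~\ref{lem-mixing}(1) and~(2).
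\end{remark*}

For item~(a), we let each face split its weight among its vertices.

\begin{definition}[Star partitions]
Let $S\subseteq X(k)$. A \emph{star partition} of $S$ assigns to each face $\rho$ of dimension $k$ or $k+1$ that contains a face of $S$ a probability vector $\phi(\rho)=(\phi_v(\rho))_{v\in X(0)}$ supported on $\rho$. Its cost is
\[
\cost(\phi)=\E\big[\one_S(\tau)\norm{\phi(\tau u)-\phi(\tau)}_1\big].
\]
\end{definition}

\begin{proposition}[Expansion from a partition]\label{prop-coarea}
Suppose that the vertex links are $\beta$-coboundary expanders. If $f$ is a locally minimal $k$-cochain and $\phi$ is a star partition of $\supp f$, then
\[
\norm{\delta f}\ge(k+2)\Big(\frac{\beta}{k+1}\norm{f}-\cost(\phi)\Big).
\]
\end{proposition}

\begin{proposition}[Small sets have cheap partitions]\label{prop-partition}
Let $X$ be $(M,\gamma)$-mixing in dimension $k$. Every $S\subseteq X(k)$ whose weight is at most the value $c_1$ of item~(a) has a star partition of cost at most $\frac{\eps\beta}{k+1}\norm{S}$.
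\end{proposition}

For item~(b) we use a quantity from~\cite{KM22,KM25}. For a non-empty face $\sigma$, let $\norm{S^\sigma}$ be the probability that $\rho\setminus\{v\}\in S$, where $\rho$ is a random $(k+1)$-face containing $\sigma$ and $v\in\sigma$ is uniform.

\begin{proposition}[Small sets have a loosely attached star]\label{prop-peel}
Let $X$ be $(M,\gamma)$-mixing in dimension $k$. Let $S\subseteq X(k)$ be non-empty, with weight at most the value $c_1$ of item~(b). Then there are $0\le\ell\le k$ and $\sigma\in X(\ell)$ such that
\[
0<\norm{S_\sigma}\quad\text{and}\quad(\ell+1)\norm{S^\sigma}\le\frac{\eps\beta_\ell}{2}\norm{S_\sigma}.
\]
\end{proposition}

We deduce the theorem from the three propositions first. Their proofs, and that of Lemma~\ref{lem-mixing}, follow.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Item~(a) is the combination of Propositions~\ref{prop-coarea} and~\ref{prop-partition}.

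We prove item~(b) by induction on the size of $S=\supp f$, the case $f=0$ being trivial. Take $\sigma\in X(\ell)$ from Proposition~\ref{prop-peel}. Write $f=f'+f''$, where $f'$ is the restriction of $f$ to the star of $\sigma$. Put $\theta=\frac{k+2}{k+1-\ell}\beta_\ell$ and $\theta_0=\frac{k+2}{k+1}\beta$. Applying Lemma~\ref{lem-stars} to a vertex of $\sigma$, and to $\sigma$ itself if $\beta_\ell$ is of the second kind, gives
\[
\norm{\delta f'}\ge\max\{\theta,\theta_0\}\norm{f'}.
\]
Let $B$ be the set of $(k+1)$-faces that contain both $\sigma$ and a face of $\supp f''$. By~\eqref{eq-star} and a union bound,
\[
\norm{B}\le\binom{k+2}{\ell+1}P(\sigma)\,(\ell+1)\norm{S^\sigma}\le\frac{\eps\theta}{2}\norm{f'}.
\]
The supports of $\delta f'$ and $\delta f''$ can meet only in $B$. Also, $f''$ is locally minimal and has a smaller support than $f$. Hence
\[
\norm{\delta f}\ge\norm{\delta f'}-2\norm{B}+\norm{\delta f''}\ge(1-\eps)\theta_0\norm{f'}+(1-\eps)\theta_0\norm{f''}=c_2\norm{f}.\qedhere
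\]
\end{proof}

\subsection*{Proof of Proposition~\ref{prop-coarea}}
Let $S=\supp f$. For a vertex $v$ and $t\in[0,1]$, let $f_{v,t}$ be the restriction of $f$ to $\{\tau\in S\mid\phi_v(\tau)>t\}$. This set lies in the star of $v$. By Lemma~\ref{lem-stars},
\begin{equation}\label{eq-coarea}
\sum_v\int_0^1\norm{\delta f_{v,t}}dt\ge\frac{n\beta}{K}\sum_v\int_0^1\norm{f_{v,t}}dt=\frac{n\beta}{K}\norm{f}.
\end{equation}
Only $(k+1)$-faces $\rho$ that contain a face of $S$ contribute to the left-hand side. Fix one, and let $a_v$ and $b_v$ be the minimum and the maximum of $\phi_v(\tau)$ over the faces $\tau\in S$ inside $\rho$. For $t<a_v$ we have $\delta f_{v,t}(\rho)=\delta f(\rho)$, and for $t\ge b_v$ we have $\delta f_{v,t}(\rho)=0$. Since $\sum_va_v\le1$,
\begin{align*}
\sum_v\int_0^1\one[\delta f_{v,t}(\rho)\ne0]\,dt&\le\one[\delta f(\rho)\ne0]+\sum_v(b_v-a_v)\\
&\le\one[\delta f(\rho)\ne0]+\sum_{\tau\in S,\ \tau\subset\rho}\norm{\phi(\rho)-\phi(\tau)}_1.
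\end{align*}
Averaging over $\rho$ bounds the left-hand side of~\eqref{eq-coarea} by $\norm{\delta f}+n\cost(\phi)$.\qed

\subsection*{Proof of Proposition~\ref{prop-partition}}
\paragraph{The partition.}
Set
\[
L=\sqrt{2\ln\frac{n^{3/2}}{\eps\beta}},\qquad x=\frac{\eps\beta}{16MLK\sqrt n},\qquad w_m=x^{m-1}(m-1)!\quad(1\le m\le K).
\]
Note that $L\ge1$ and $w_m\le1$. A face $\sigma$ with $1\le|\sigma|\le K$ receives the weight $w(\sigma)=w_{|\sigma|}\norm{S_\sigma}$. Let $(\xi_v)_{v\in X(0)}$ be independent standard Gaussians, and let $\xi(\sigma)=\sum_{v\in\sigma}\xi_v$. For a face $\rho$ that contains a face of $S$, define
\[
Z(\rho)=\sum_{\sigma\subseteq\rho,\ 1\le|\sigma|\le K}w(\sigma)e^{\xi(\sigma)},\qquad
p_v(\rho)=\E_\xi\Big[\frac{\partial\ln Z(\rho)}{\partial\xi_v}\Big],\qquad s(\rho)=\sum_vp_v(\rho).
\]
Thus $p_v(\rho)$ is the probability that $v\in\sigma$, when we draw $\xi$ and then draw $\sigma$ proportionally to its term in $Z(\rho)$. The number $s(\rho)\ge1$ is the expected size of $\sigma$. Our partition is $\phi(\rho)=p(\rho)/s(\rho)$. The triangle inequality gives
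\begin{equation}\label{eq-normalize}
\norm{\phi(\tau u)-\phi(\tau)}_1\le\frac{2}{s(\tau)}\norm{p(\tau u)-p(\tau)}_1.
\end{equation}

\paragraph{Adding one vertex.}
Fix $\tau\in S$ and $u$. Let $R=Z(\tau u)/Z(\tau)-1\ge0$ and $\Delta=\ln(1+R)$. Gaussian integration by parts gives $p_v(\tau u)-p_v(\tau)=\E_\xi[\xi_v\Delta]$. Therefore
\[
\norm{p(\tau u)-p(\tau)}_1=\sqrt n\,\E_\xi[G\Delta],
\]
where $G=n^{-1/2}\sum_{v\in\tau u}\pm\xi_v$ for a suitable fixed choice of signs. So $G$ is a standard Gaussian. Since $L\ge1$ and $\Delta+\Delta^2/2\le R$,
\[
G\Delta\le L\Delta+\frac{\Delta^2}{2}+\frac{(G-L)_+^2}{2}\le LR+\frac{(G-L)_+^2}{2}.
\]
Shifting the Gaussian density by $L$ shows that $\E(G-L)_+^2\le e^{-L^2/2}/2$. Hence
\begin{equation}\label{eq-level-one}
\norm{p(\tau u)-p(\tau)}_1\le\sqrt n\Big(L\,\E_\xi[R]+\frac{e^{-L^2/2}}{4}\Big).
\end{equation}

\paragraph{Averaging over the new vertex.}
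For $\sigma\subsetneq\tau\in S$, possibly with $\sigma=\emptyset$, put
\[
a(\sigma,\tau)=\frac{w_{|\sigma|+1}}{s(\tau)}\,\E_\xi\Big[\frac{e^{\xi(\sigma)}}{Z(\tau)}\Big].
\]
As $Z(\tau)\ge w_Ke^{\xi(\tau)}$, we have $a(\sigma,\tau)\le A:=e^{K/2}/w_K$. The variable $\xi_u$ is independent of the field on $\tau$, and $\E e^{\xi_u}=\sqrt e$. Therefore
\[
\frac{\E_\xi[R]}{s(\tau)}=\sqrt e\sum_{\sigma\subsetneq\tau}a(\sigma,\tau)\norm{S_{\sigma u}}.
\]
For each $\sigma$, apply~\eqref{eq-mixing} to $T=\{\tau\in S\mid\sigma\subset\tau,\ a(\sigma,\tau)>t\}$ and integrate over $t\in[0,A]$. Then multiply by $\Pr[\sigma\subseteq\tau]$ and sum over $\sigma$. Since $\sum_\sigma\Pr[\sigma\subseteq\tau]\norm{S_\sigma}\le2^K\norm{S}$, we get
\[
\E\Big[\one_S(\tau)\sum_{\sigma\subsetneq\tau}a(\sigma,\tau)\norm{S_{\sigma u}}\Big]\le M\,\E\Big[\one_S(\tau)\sum_{\sigma\subsetneq\tau}a(\sigma,\tau)\norm{S_\sigma}\Big]+2^K\gamma A\norm{S}.
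\]
In the sum on the right, the empty face contributes at most $A\norm{S}$. For the other faces $w_{|\sigma|+1}\norm{S_\sigma}=x|\sigma|w(\sigma)$. So together they contribute at most
\[
\frac{x}{s(\tau)}\,\E_\xi\Big[\sum_{\emptyset\ne\sigma\subseteq\tau}|\sigma|\,\frac{w(\sigma)e^{\xi(\sigma)}}{Z(\tau)}\Big]=x.
\]
Next, $(K-1)!\ge(K/e)^Ke^{-K/2}$, $L\le\sqrt{3\ln(n/\eps\beta)}$ and $16\sqrt3\,e^2<210$. With the bound on $\norm{S}$, these give
\[
\frac xA=x^K(K-1)!\,e^{-K/2}\ge\Big(\frac{xK}{e^2}\Big)^K\ge\norm{S}+2^K\gamma.
\]
Altogether,
\[
\E\Big[\one_S(\tau)\frac{\E_\xi[R]}{s(\tau)}\Big]\le\sqrt e\,\big(Mx+MA\norm{S}+2^K\gamma A\big)\norm{S}\le2\sqrt e\,Mx\norm{S}.
\]
Combining this with~\eqref{eq-normalize} and~\eqref{eq-level-one},
\[
\cost(\phi)\le2\sqrt n\Big(2\sqrt e\,MLx+\frac{e^{-L^2/2}}{4}\Big)\norm{S}=\Big(\frac{\sqrt e}{4}\cdot\frac{\eps\beta}{K}+\frac{\eps\beta}{2n}\Big)\norm{S}\le\frac{\eps\beta}{K}\norm{S}.\tag*{\qed}
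\]

\subsection*{Proof of Proposition~\ref{prop-peel}}
Let $a_\ell=\E_{\sigma\in X(\ell)}\norm{S_\sigma}^2$, so that $a_{-1}=\norm{S}^2$ and $a_k=\norm{S}$. Let $y_\ell=\frac{\eps\beta_\ell}{2M(\ell+1)}\le\frac12$. If no face is as required, then for $0\le\ell\le k$,
\[
My_\ell a_\ell<\E_{\sigma\in X(\ell)}\big[\norm{S_\sigma}\norm{S^\sigma}\big]=\E_{\sigma\in X(\ell-1)}\E\big[\one_S(\tau)\norm{S_{\sigma u}}\;\big|\;\sigma\subseteq\tau\big]\le Ma_{\ell-1}+\gamma\norm{S}.
\]
The equality comes from naming the deleted vertex $u$, and the last step is~\eqref{eq-mixing}. Thus $a_{\ell-1}>y_\ell a_\ell-\gamma\norm{S}$. Iterating gives $\norm{S}^2>(y_0\dotsb y_k-2\gamma)\norm{S}=c_1\norm{S}$, a contradiction.\qed

\subsection*{Proof of Lemma~\ref{lem-mixing}}
Condition on $\sigma\subseteq\tau$, and let $x_1,\dots,x_j$ be the vertices of $\tau\setminus\sigma$ in random order, where $j=K-|\sigma|$. Put $b(v)=\norm{S_{\sigma v}}$ and $s=\norm{S_\sigma}$. Then $\E b=s$ and $\norm{b}_2\le\sqrt s$. Let $b_i=\E[b(u)\mid x_1,\dots,x_i]$. It suffices to show that
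\begin{equation}\label{eq-goal}
b_j\le Ms+\mathrm{err},\qquad\text{where }\norm{\mathrm{err}}_2\le\gamma\norm{b}_2,
\end{equation}
because~\eqref{eq-mixing} then follows from Cauchy--Schwarz and $\norm{T_\sigma}\le s$. Given $x_1,\dots,x_i$ with $i<j$, the pair $(x_{i+1},u)$ is a random edge in the link of $\sigma x_1\dotsm x_i$. If $W$ is the random walk operator of that link, then $b_{i+1}=Wb(x_{i+1})$, and $b_i$ is the mean of $b$ on that link.

\paragraph{The two-sided case.}
Here $\norm{b_{i+1}-b_i}_2\le\lambda\norm{b}_2$ and $b_0=s$, so~\eqref{eq-goal} follows by summing over $i$.

\paragraph{The partite case.}
Consider two color classes in a link with $r'$ colors, and let $g,g'$ be functions on them with mean $0$ and variance $1$. Testing the eigenvalue bound on $g+g'$, extended by zero, shows that the correlation of $g$ and $g'$ along an edge between the two classes is at most $(r'-1)\lambda\le d\lambda$. We can therefore repeat the two-sided argument after conditioning on the colors of $x_1,\dots,x_j,u$. It gives
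\[
b_j\le\E[\bar b(c)\mid x_1,\dots,x_j]+\mathrm{err},\qquad\norm{\mathrm{err}}_2\le jd\lambda\norm{b}_2,
\]
where $c$ is the color of $u$ and $\bar b(c)$ is the mean of $b$ on that color class of $X_\sigma$.

Let $r>j$ be the number of colors in $X_\sigma$. The color $c$ is uniform among the $r-j$ colors missing from $\tau$, so the main term is at most $sr/(r-j)$. On the other hand, $\bar b(c)$ is the probability that $\tau\in S$ given that $\tau\setminus\sigma$ contains the color $c$, which is at most $sr/j$. One of these two bounds is at most $2s$.

\paragraph{The general case.}
We claim that on a graph with second eigenvalue at most $\lambda$, every $b\ge0$ satisfies
\begin{equation}\label{eq-factor-two}
\norm{g}_2\le2\sqrt\lambda\norm{b}_2,\qquad\text{where }g=(Wb-2\E b)_+.
\end{equation}
This is a robust form of the factor two correlation bound of~\cite{HSW22}. We may assume that $\lambda\le1/4$ and $g\ne0$. Let $t=\min\{\E b/\E g,\,1/(2\lambda)\}\ge1$ and $h=\sqrt t\,g+b/\sqrt t$. Since $g,b\ge0$,
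\[
2\norm{g}_2^2+4\E g\E b=2\langle g,Wb\rangle\le\langle h,Wh\rangle\le(\E h)^2+\lambda\norm{h}_2^2.
\]
Rearranging,
\[
2\norm{g}_2^2\le\Big(\sqrt t\,\E g-\frac{\E b}{\sqrt t}\Big)^2+2\lambda t\norm{g}_2^2+\frac{2\lambda}{t}\norm{b}_2^2\le2\lambda(\E b)^2+\norm{g}_2^2+2\lambda\norm{b}_2^2,
\]
which proves~\eqref{eq-factor-two}. Applying it in every link gives $b_{i+1}\le2b_i+\mathrm{err}_i$ with $\norm{\mathrm{err}_i}_2\le2\sqrt\lambda\norm{b}_2$. Iterating $j\le K$ times yields~\eqref{eq-goal}.\qed

\section{Optimality}\label{sec-opt}
Our first example matches the trade-off between $c_1$ and $c_2$ in item~(a) of Theorem~\ref{thm-main}.

\begin{theorem}[Two-sided and partite expanders]\label{thm-sqrt}
For every $\eta>0$ there is $t_0>0$ such that the following holds for all large $k$, all $N\ge k+2$, and all $\beta,\eps\in(0,1]$ with $\eps\beta\le t_0$. There is a $(k+1)$-dimensional complex with a sheaf such that:
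\begin{enumerate}[label=(\arabic*)]
\item The complex is a $0$-one-sided and $\frac{1}{N-k-1}$-two-sided local spectral expander. It is partite if $N=k+2$.
\item The vertex links are $\beta$-coboundary expanders, and the links of all $\ell$-faces, $1\le\ell\le k$, are $\eps\beta$-coboundary expanders.
\item Some locally minimal $k$-cochain $f\ne0$ satisfies
\[
\norm{f}\le\frac{(\eps\beta)^{k+1}}{(k!)^{1/2-\eta}}\quad\text{and}\quad\norm{\delta f}=(1-\eps)\frac{k+2}{k+1}\beta\norm{f}.
\]
\end{enumerate}
\end{theorem}

Letting $\eps\to0$ gives item~(1) of Theorem~\ref{intro-opt} for large $k$, and a remark below covers every $k$. Taking $\eps=1$ gives item~(2).

\begin{theorem}[One-sided expanders]\label{thm-onesided}
There are absolute constants $C,\kappa_0>0$ such that the following holds for all large $k$ and all $(k+1)^{-1/4}\le\kappa\le\kappa_0$. There is a $(k+1)$-dimensional $0$-one-sided local spectral expander with a sheaf, in which the links of all $\ell$-faces, $0\le\ell\le k$, are $\beta$-coboundary expanders with $\beta=k^{-2}e^{-C\kappa^4k}$, and which has a non-zero locally minimal $k$-cocycle of weight at most $e^{-\kappa^3k^2/6}$.
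\end{theorem}

Taking $\kappa$ to be a small constant gives item~(3) of Theorem~\ref{intro-opt}. Already $\kappa=(k+1)^{-1/4}$ contradicts~\eqref{eq-KM}. In that case $\beta=\Omega(k^{-2})$, so~\eqref{eq-KM} gives $c_1=e^{-O(k\log k)}$, whereas the cocycle has weight $e^{-\Omega(k^{5/4})}$.

Both examples use the same kind of sheaf. Given $S\subseteq X(k)$ and $R\subseteq X(k+1)$, let $\cF_{S,R}$ be $\F_2$ on $S\cup R$ and zero on all other faces, with identity maps between non-zero spaces. Its $k$-cochains are the indicators of the sets $T\subseteq S$. The support of $\delta\one_T$ consists of the faces of $R$ that contain an odd number of faces of $T$. There are no non-zero cochains below dimension $k$, so every $k$-cochain is locally minimal. By~\eqref{eq-star}, the link of $\sigma$ is a $\beta$-coboundary expander if and only if
\begin{equation}\label{eq-criterion}
\norm{\delta\one_T}\ge\frac{n}{n-|\sigma|}\,\beta\norm{T}\qquad\text{for all $T\subseteq S$ in the star of $\sigma$.}
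\end{equation}

\subsection*{Proof of Theorem~\ref{thm-sqrt}}
Let $\Omega_1,\dots,\Omega_K$ be disjoint finite sets. For $\omega\in\prod_j\Omega_j$, let $\omega^j$ be obtained by resampling the $j$-th coordinate uniformly. For $\cS\subseteq\prod_j\Omega_j$, $i\in[K]$ and $\psi:\cS\to[0,1]$, define
\[
\cE_i(\psi)=\sum_{\omega\in\cS}\Big(\psi(\omega)\Pr[\omega^i\in\cS]+\sum_{j\ne i}\E\big[\one_\cS(\omega^j)\,(\psi(\omega)-\psi(\omega^j))_+\big]\Big).
\]
We call $\cS$ \emph{$c$-expanding} if $\cE_i(\psi)\ge c\sum_\omega\psi(\omega)$ for all $i$ and $\psi$.

\begin{proposition}\label{prop-core}
For every $\eta>0$ there is $0<c\le1/2$ such that the following holds for all large $K$. There are sets $\Omega_1,\dots,\Omega_K$, at least $cK$ of which have size $2$, and a non-empty $c$-expanding set $\cS\subseteq\prod_j\Omega_j$ of density at most $K^{-(1/2-\eta)K}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-sqrt}]
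We may assume that $\eta<1/2$. Apply the proposition with $\eta/2$, and set
\[
t_0=\frac{c^2}{4},\qquad p=\frac{2\eps\beta}{c^2K},\qquad\theta=\frac{(1-\eps)\beta}{K}.
\]
Then $Kp+\theta\le1$. Let $\Omega$ be a probability space of \emph{types}. It consists of the sets $\Omega_j$, each with total mass $p$ spread uniformly, a type $\star$ of mass $\theta$, and one more type with the remaining mass. Types of mass zero are omitted.

The vertex set of $X$ is $[N]\times\Omega$. A random $(k+1)$-face has $n$ distinct uniformly random first coordinates and $n$ independent types. In the link of $\sigma$ the eigenvalues belong to $\{1,0,-1/(N-|\sigma|-1)\}$. This proves~(1).

Let $S$ be the set of $k$-faces that have one type from each $\Omega_j$, and whose vector of types lies in $\cS$. A $(k+1)$-face contains at most two faces of $S$. Let $R$ consist of the $(k+1)$-faces that contain two, together with the faces $\tau u$ where $\tau\in S$ and $u$ has type $\star$. In the sheaf $\cF_{S,R}$, the cochain $f=\one_S$ satisfies $\norm{\delta f}=n\theta\norm{f}$ and
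\[
\norm{f}\le K!\,p^KK^{-(1/2-\eta/2)K}\le(\eps\beta)^K(2/c^2)^KK^{-(1/2-\eta/2)K}.
\]
This proves~(3) for large $k$.

For~(2), let $T\subseteq S$ lie in the star of a vertex $v$ with type in $\Omega_i$. If $\tau\in S$ and $u$ has its type in $\Omega_j$, let $\tau'$ be obtained from $\tau$ by putting $u$ in place of the vertex with type in $\Omega_j$. Then
\begin{equation}\label{eq-boundary}
\norm{\delta\one_T}=n\theta\norm{T}+n\Pr[\tau\in T,\ \tau'\in S\setminus T].
\end{equation}
Let $\psi(\omega)$ be the probability that a face with type vector $\omega\in\cS$ lies in $T$. Condition on the type vectors $\omega,\omega'\in\cS$ of $\tau,\tau'$ and on $j$. The event in~\eqref{eq-boundary} then has probability at least $(\psi(\omega)-\psi(\omega'))_+$. If $j=i$ it has probability $\psi(\omega)$, because $v$ is removed. Hence
\[
\norm{\delta\one_T}\ge n\Big(\theta+p\,\frac{\cE_i(\psi)}{\sum_\omega\psi(\omega)}\Big)\norm{T}\ge n(\theta+cp)\norm{T}.
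\]
As $\theta+cp\ge\beta/K$, criterion~\eqref{eq-criterion} holds with $\beta$ for vertices. As $c^2Kp/2=\eps\beta$, it holds with $\eps\beta$ for all $\sigma$ with $n-|\sigma|\ge cK/2$.

Any other face $\sigma$ that lies in a face of $S$ has at least $cK/2$ vertices whose types belong to sets $\Omega_j$ of size $2$. If $u$ has the same type as one of them and $\tau\in T$, then $\tau'\in S$ and $\tau'\not\supseteq\sigma$. So~\eqref{eq-boundary} gives $\norm{\delta\one_T}\ge n\frac{cK}{2}\frac p2\norm{T}\ge n\eps\beta\norm{T}$.
\end{proof}

\begin{remark*}
The optimality of $c_2$ has a simpler witness, valid for every $k$ and $\beta<1$. In the same construction let each $\Omega_j$ be a single type. Give $\Omega_1$ a mass tending to $0$, and give $\Omega_2,\dots,\Omega_K$ and $\star$ mass $\beta/K$ each. By~\eqref{eq-boundary}, a set $T$ in the star of $\sigma$ has $\norm{\delta\one_T}\ge n|\sigma|\frac\beta K\norm{T}$. Since $|\sigma|(n-|\sigma|)\ge K$, all the links are $\beta$-coboundary expanders. Yet $\norm{\one_S}\to0$ and $\norm{\delta\one_S}=\frac nK\beta\norm{\one_S}$.
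\end{remark*}

\subsubsection*{Proof of Proposition~\ref{prop-core}}
We use two lemmas. The first reduces the task to a statement about averages. The \emph{cost} of a labeling $g:\cS\to[K]$ is
\[
\cost(g)=\sum_{\omega\in\cS}\sum_{j=1}^K\Pr\big[\omega^j\in\cS,\text{ and either }g(\omega)=j\text{ or }g(\omega^j)\ne g(\omega)\big].
\]

\begin{lemma}\label{lem-prune}
If $\cS$ has no non-empty $c$-expanding subset, then it has a labeling of cost at most $2c|\cS|$.
\end{lemma}
\begin{proof}
The value $\cE_i(\psi)$ is the integral of $\cE_i$ over the indicators of the level sets of $\psi$. So a set that is not $c$-expanding has an index $i$ and a non-empty subset $U$ with $\cE_i(\one_U)<c|U|$. Label $U$ by $i$, delete it, and continue in the remaining set.

A move $\omega\to\omega^j$ that is counted in the cost either stays inside one piece labeled $j$, or joins two pieces. In the first case it was counted in $\cE_j$ when that piece was deleted. In the second case, it or the equally likely reverse move was counted when the earlier of the two pieces was deleted.
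\end{proof}

Fix a small $\alpha>0$. For the rest of this proof, implied constants depend only on $\alpha$. Put
\[
b=8\lfloor\alpha K/8\rfloor,\qquad J=K-b,\qquad r=\lfloor(1/2-\alpha)\log_2K\rfloor.
\]
A point $x\in(\{\pm1\}^r)^J$ has $J$ blocks $x_i$ of $r$ bits each. We write $x^e$ for $x$ with the bit $e\in[J]\times[r]$ flipped. The second lemma provides a distribution of low entropy, in which a block can be predicted from the others only by very sensitive functions.

\begin{lemma}\label{lem-measure}
There are distributions $\mu,\mu_1,\dots,\mu_J$ on $(\{\pm1\}^r)^J$ such that:
\begin{enumerate}[label=(\arabic*)]
\item The entropy $H$ of $\mu$ is at most $(h_2(4\alpha)+o(1))rK$, where $h_2$ is the binary entropy function.
\item $\mu(x^e)\ge\frac\alpha2\mu(x)$ for all $x$ and $e$.
\item $\mu_i(x)$ does not depend on the block $x_i$, and $\mu\ge\alpha\mu_i$.
\item Every real function $\psi$ satisfies $\big|\E_\mu\psi-\E_{\mu_i}\psi\big|\le K^{-1/2+o(1)}\sum_e\E_\mu|\psi(x)-\psi(x^e)|$.
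\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-core}]
The first $J$ sets $\Omega_j$ are copies of $\{\pm1\}^r$, and the last $b$ are copies of $\{0,1\}$. We write points as $(x,y)$ with $y\in\{0,1\}^b$, and $|y|$ for the Hamming weight. The role of $y$ is to turn the measure $\mu$ into a set. For every power of two $s\ge s_0:=2^{-4H-K}$, let
\[
\cS_s=\Big\{(x,y)\;\Big|\;|y|\le b/4\text{ and }s\tbinom{b}{|y|}\le\mu(x)\Big\}.
\]
Summing a geometric series for each $x$ and each value of $|y|$ gives
\begin{equation}\label{eq-mass}
\sum_ss|\cS_s|\le2(b/4+1)\le b.
\end{equation}
In particular, each $\cS_s$ has density at most $b\,2^{4H+K-rJ}$. By Lemma~\ref{lem-measure}(1), this is at most $K^{-(1/2-\eta)K}$ once $\alpha$ is small enough. It remains to show that some $\cS_s$ has a non-empty $c$-expanding subset, for a suitable $c=c(\alpha)\le\alpha/2$.

Suppose not. By Lemma~\ref{lem-prune} and~\eqref{eq-mass} there are labelings $g_s$ of $\cS_s$ with
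\[
\cC:=\sum_ss\cost(g_s)\le2cb.
\]

\paragraph{Averaging the labelings.}
Let $\phi^s(x,t)\in\R^K$ be the distribution of $g_s(x,y)$ for a uniform $y$ of weight $t$. For $s<s_0$, put $\phi^s=0$. Let $I(x)$ be the set of all powers of two $s$ for which some integer $t=t(x,s)\in[b/8,b/4)$ satisfies
\[
\binom bt\le\frac{\alpha\mu(x)}{4s}<\binom b{t+1}.
\]
In this range, consecutive binomial coefficients have ratio between $3$ and $8$. Hence $\mu(x)=\Theta\big(s\binom b{t(x,s)}\big)$. Also $\big||I(x)|-B\big|\le1$, where $B=\log_2\big(\binom b{b/4}/\binom b{b/8}\big)=\Theta(b)$. Define
\[
\Phi(x)=\frac1{B+1}\sum_{s\in I(x)}\phi^s(x,t(x,s)).
\]
Then $\norm{\Phi(x)}_1\le1$. By Markov's inequality, $\mu(x)\ge2^{-4H}$ with probability at least $3/4$. For such $x$, all $s\in I(x)$ are at least $s_0$. Therefore
\begin{equation}\label{eq-total}
\sum_{i=1}^K\E_\mu\Phi_i\ge\frac34-o(1).
\end{equation}
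We contradict this with three estimates.

\emph{Labels $i>J$.} A point with such a label contributes at least $1/2$ to the cost, since $\omega^i=\omega$ with probability $1/2$. Thus
\begin{equation}\label{eq-est1}
\sum_{i>J}\E_\mu\Phi_i=O(\cC/b)=O(c).
\end{equation}

\emph{Labels $i\le J$, under $\mu_i$.} Suppose that $\mu_i(x)\ge\mu(x)/4$. By Lemma~\ref{lem-measure}(3), every $x'$ that differs from $x$ only in block $i$ has $\mu(x')\ge\alpha\mu(x)/4$. So $(x',y)\in\cS_s$ whenever $|y|=t(x,s)$, and such a point $(x,y)$ contributes at least $1$ to the cost if its label is $i$. Using $\mu_i\le\mu/\alpha$ for these pairs $(x,i)$, and $\mu_i(x)<\mu(x)/4$ for all others, we get
\begin{equation}\label{eq-est2}
\sum_{i\le J}\E_{\mu_i}\Phi_i\le\frac14+O(\cC/b)=\frac14+O(c).
\end{equation}

\emph{Sensitivity.} We claim that
\begin{equation}\label{eq-est3}
\sum_e\E_\mu\norm{\Phi(x)-\Phi(x^e)}_1=O(2^r).
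\end{equation}
By Lemma~\ref{lem-measure}(2), the sets $I(x)$ and $I(x^e)$ differ in $O(1)$ elements. These contribute $O(Jr/B)=O(r)$ to~\eqref{eq-est3}.

For a common element $s\ge s_0$, let $t=t(x,s)$ and $t'=t(x^e,s)$. Then $|t-t'|=O(1)$. Moreover $(x,y)\in\cS_s$ for all $|y|\le\max\{t,t'\}$, because $\alpha\mu(x^e)/4\le\mu(x)$. So
\[
\norm{\phi^s(x,t)-\phi^s(x^e,t')}_1\le\norm{\phi^s(x,t')-\phi^s(x^e,t')}_1+\sum_h\norm{\phi^s(x,h)-\phi^s(x,h-1)}_1,
\]
where $\min\{t,t'\}<h\le\max\{t,t'\}$. All the layers that appear here satisfy $\mu(x)=O\big(s\binom bh\big)$, including $h=t'$.

The first term is at most twice the fraction of $y$ of weight $t'$ with $g_s(x,y)\ne g_s(x^e,y)$. Each such pair contributes $2^{-r}$ to the cost. Multiplying by $\mu(x)$ and summing over $x,s,e$ therefore gives $O(2^r\cC)$.

The term of index $h$ is at most twice the fraction of pairs with different labels among the $h\binom bh$ adjacent pairs of weights $h$ and $h-1$. Each such pair contributes $1/2$ to the cost, and $h\ge b/8$. For a fixed $e$, multiplying by $\mu(x)$ and summing over $x,s,h$ gives $O(\cC/b)$. Summing over $e$ gives $O(r\cC)$.

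Dividing both contributions by $B+1$ proves~\eqref{eq-est3}.

\paragraph{The contradiction.}
Apply Lemma~\ref{lem-measure}(4) to $\Phi_i$ for each $i\le J$. By~\eqref{eq-est1}, \eqref{eq-est2} and~\eqref{eq-est3},
\[
\sum_{i=1}^K\E_\mu\Phi_i\le\frac14+O(c)+K^{-1/2+o(1)}\,2^r=\frac14+O(c)+o(1).
\]
For small enough $c$, this contradicts~\eqref{eq-total}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-measure}]
Let $D=\lfloor K/\ln^2K\rfloor$. By Hoeffding's inequality and a union bound, there are $v_1,\dots,v_J\in\{\pm1\}^D$ with
\[
|\langle v_i,v_j\rangle|\le\zeta D\quad(i\ne j),\qquad\text{where }\zeta=\sqrt{6\ln K/D}=K^{-1/2+o(1)}.
\]
Fix a smooth function $\chi:\R/\Z\to[-1,1]$ of mean zero that equals $1$ on $[\frac\alpha4,\frac12-\frac\alpha4]$ and $-1$ on $[\frac12+\frac\alpha4,1-\frac\alpha4]$. Draw the following independently:
\begin{itemize}
\item Uniform points $a_1,\dots,a_r\in(\R/\Z)^D$. We put $z_{jl}=\langle v_j,a_l\rangle\in\R/\Z$.
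\item Numbers $\theta_1,\dots,\theta_J$. Each equals $1-\alpha$ with probability $1-2\alpha$, equals $0$ with probability $\alpha$, and is otherwise uniform in $[0,1-\alpha]$.
\end{itemize}
Given these, let the bits $x_{jl}$ be independent with means $m_{jl}=\theta_j\chi(z_{jl})$. Let $\mu$ be the law of $x$, and let $\mu_i$ be its law given $\theta_i=0$. Items~(2) and~(3) are immediate.

For~(1), round the coordinates of the points $a_l$ to multiples of $K^{-2}$. The result has entropy at most $2rD\log_2K=o(rK)$, and it determines each $z_{jl}$ up to $1/K$. Each $z_{jl}$ is uniform on $\R/\Z$, so the rounded points predict each bit $x_{jl}$ with error probability at most $2\alpha+\alpha+\alpha/2\le4\alpha$. This gives~(1).

For~(4), extend $\psi$ multilinearly, and let $F(\theta)=\E[\psi(m)\mid\theta_i=\theta]$. Then $\E_\mu\psi=\E F(\theta_i)$ and $\E_{\mu_i}\psi=F(0)$. In the next three displays we condition on $\theta_i=\theta$. We have
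\[
F'(\theta)=\sum_l\E\big[\chi(z_{il})\,\partial_{il}\psi(m)\big].
\]
Let $\Xi$ be a periodic antiderivative of $\chi$. The shift $a_l\mapsto a_l+tv_i/D$ preserves the law of $a_l$, so it does not change $\E[\Xi(z_{il})\,\partial_{il}\psi(m)]$. It moves $z_{il}$ at unit speed, and $\partial_{il}\psi$ does not depend on $m_{il}$. Differentiating at $t=0$ gives
\[
\E\big[\chi(z_{il})\,\partial_{il}\psi(m)\big]=-\sum_{j\ne i}\frac{\langle v_i,v_j\rangle}{D}\,\E\big[\Xi(z_{il})\,\theta_j\chi'(z_{jl})\,\partial_{jl}\partial_{il}\psi(m)\big].
\]
Given $m$, each value of $x_{il}$ has probability at least $\alpha/2$. Hence $|\partial_{jl}\partial_{il}\psi(m)|$ is at most a constant times $\E[\,|\psi(x)-\psi(x^{(j,l)})|\mid m]$. It follows that
\[
|F'(\theta)|\le O(\zeta)\sum_e\E|\psi(x)-\psi(x^e)|.
\]
Finally, $|F(\theta_i)-F(0)|\le\int_0^{1-\alpha}|F'|$, and the law of $\theta_i$ dominates $\alpha$ times Lebesgue measure on $[0,1-\alpha]$. This proves~(4).
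\end{proof}

\subsection*{Proof of Theorem~\ref{thm-onesided}}
The cocycle will be a single path of $k$-faces. It passes through vertices that are globally very rare, but that are likely in the link at the moment the path needs them.

\paragraph{The complex.}
Give each vertex $v$ a \emph{charge} $q(v)\in[-\frac12,\frac12]$ and a mass $\pi(v)>0$, to be specified below. For a set of vertices $\rho$, let
\[
W(\rho)=\prod_{v\in\rho}\pi(v)\prod_{\{u,v\}\subseteq\rho}\big(1-q(u)q(v)\big).
\]
Let $X$ be the complete $(k+1)$-dimensional complex, with $P(\rho)=W(\rho)/Z$ on its top faces, where $Z$ is the normalizing constant. In the link of a $(k-1)$-face, the matrix of edge weights is congruent to
\[
\one\one^{\mathsf T}-qq^{\mathsf T}-\mathrm{diag}\big(1-q(v)^2\big),
\]
which has at most one positive eigenvalue. By Lemma~\ref{lem-trickle}, $X$ is a $0$-one-sided local spectral expander. In the language of~\cite{BH20}, its generating polynomial is Lorentzian.

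Let $m=\lfloor K/3\rfloor$ and $m'=K-2m$. The vertices are $u_j,u_j'$ for $j\in[K]$, together with $n$ vertices of charge $0$ and mass $1$. The latter form a top face, so $Z\ge1$. The other vertices are as follows:
\begin{itemize}
\item For $j\le m$, both $u_j$ and $u_j'$ have charge $\kappa$ and mass $e^{-\kappa^3m'}$.
\item For $j>K-m$, both have charge $-\kappa$ and mass $e^{-\kappa^3m'}$.
\item For $m<j\le K-m$, we call $u_j,u_j'$ \emph{light}. They have charges $q(u_j)=-\kappa^2$ and $q(u_j')=\kappa^2$, and $\pi(u_j)=1$.
\end{itemize}
Consider the $k$-faces
\[
\tau_j=\{u_1',\dots,u_j',u_{j+1},\dots,u_K\},\qquad0\le j\le K.
\]
For light $u_j'$, choose $\pi(u_j')$ so that $W(\tau_j)=W(\tau_{j-1})$. For the other $j$ this equality is automatic. So all the faces $\tau_j$ have the same value $W_0=W(\tau_j)$.

\paragraph{The weights along the path.}
Let $\Lambda=\kappa^4K\ge1$, and let $Q_j$ be the total charge of $\tau_j$. It equals $-\kappa^2m'$ for $j\le m$, equals $\kappa^2m'$ for $j\ge K-m$, and lies between these values otherwise. Since $\ln(1-t)=-t+O(t^2)$, every vertex $u$ satisfies
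\begin{equation}\label{eq-field}
\sum_{v\in\tau_j\setminus\{u\}}\ln\big(1-q(u)q(v)\big)=-q(u)Q_j+O(\Lambda),
\end{equation}
with an absolute implied constant. For light $u$ the right-hand side is $O(\Lambda)$, so the light vertices have $|\ln\pi(u)|=O(\Lambda)$. For $q(u)=\pm\kappa$ we have $-q(u)Q_j\le\kappa^3m'$. Equality holds when $u=u_{j+1}'$. Therefore
\begin{equation}\label{eq-extend}
W(\tau_ju)\le e^{O(\Lambda)}W_0\ \text{ for all }u\notin\tau_j,\qquad\text{and}\qquad W(\tau_j\cup\tau_{j+1})\ge e^{-O(\Lambda)}W_0.
\end{equation}
Summing~\eqref{eq-field} over $u\in\tau_0$ and halving gives
\begin{equation}\label{eq-W0}
\ln W_0=-2mm'\kappa^3-\frac{Q_0^2}{2}+O(K\Lambda)\le-\frac{\kappa^3K^2}{5},
\end{equation}
provided that $\kappa_0$ is small and $k$ is large.

\paragraph{The sheaf.}
Let $S=\{\tau_0,\dots,\tau_K\}$ and $R=\{\tau_j\cup\tau_{j+1}\mid0\le j<K\}$. Each face of $R$ contains exactly two faces of $S$, so $\one_S$ is a locally minimal cocycle of $\cF_{S,R}$. We have $P(\tau_j)=\frac1n\sum_{u\notin\tau_j}W(\tau_ju)/Z$, and this sum has at most $2n$ terms. By~\eqref{eq-extend} and~\eqref{eq-W0},
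\[
\norm{S}\le ne^{O(\Lambda)}W_0/Z\le e^{-\kappa^3k^2/6}.
\]
Since $\tau_0\cap\tau_K=\emptyset$, a non-empty set $T\subseteq S$ in the star of a non-empty face is a proper subset of $S$. So it contains exactly one of $\tau_j,\tau_{j+1}$ for some $j$. By~\eqref{eq-extend},
\[
\norm{\delta\one_T}\ge e^{-O(\Lambda)}W_0/Z\ge\frac{e^{-O(\Lambda)}}{n}\norm{T}.
\]
Hence~\eqref{eq-criterion} holds with $\beta=e^{-O(\Lambda)}/n^2$.\qed

\begin{remark*}
For $k=1$, $\ell=0$ and $\lambda=0$, Lemma~3.7 of~\cite{KM25} states that $\E_v[\norm{S_v}\norm{S^v}]\le\norm{S}^2$. Let $X$ be the complex of linearly independent subsets of $\F_2^3$. Its graph is $K_7$ and its vertex links are $K_{2,2,2}$, so it is a $0$-one-sided local spectral expander. Let $S$ consist of the three edges $\{a,b\}$ with a given non-zero sum $a+b=p$. Then $\norm{S}=1/7$, and $\norm{S_v}=\norm{S^v}=1/6$ for the six vertices $v\ne p$. The left-hand side is thus $1/42>1/49$. The proof of that lemma bounds the quadratic form of a non-self-adjoint operator by its eigenvalues. Lemma~\ref{lem-mixing} replaces it, at the price of the factor $M$.
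\end{remark*}

\end{document}
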